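\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bx}{\mathcal{B}}
\newcommand{\jj}{\mathbf{j}}

\title[An absolute bound for Dehn functions of arithmetic groups]{A quadratic bound with an absolute constant for Dehn functions of higher rank arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be an $S$-arithmetic subgroup of an absolutely almost simple group over a global field, with geometric rank at least three. For all large $H$, we show that $\Lambda$ is generated by its elements of height at most $H$, that the relations of length at most $C$ among them define $\Lambda$, and that this presentation has Dehn function at most $C\ell^2$. The constant $C$ is absolute: it depends on neither the field, the set of places, the type nor the rank. For Chevalley groups and their congruence subgroups, $H$ can be taken polynomial in the discriminant, the level and the largest residue field in $S$.
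\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a global field and let $S$ be a finite nonempty set of places that includes the archimedean ones. We write $\OO_S$ for the $S$-integers and $K_v$ for the completion at $v$. Let $\G$ be an absolutely almost simple $K$-group. A subgroup $\Lambda\leqslant\G(K)$ is \emph{$S$-arithmetic} if it is commensurable with $\G(\OO_S)$. It is then a lattice in $G=\prod_{v\in S}\G(K_v)$, and its geometry is governed by the \emph{geometric rank} $k(\G,S)=\sum_{v\in S}\rank_{K_v}(\G)$.

By Lubotzky-Mozes-Raghunathan \cite{LMR}, $\Lambda$ is undistorted in $G$ when $k(\G,S)\geq2$. A conjecture going back to Gromov \cite{Gromov} predicted a quadratic Dehn function when $k(\G,S)\geq3$. Dru\c{t}u obtained the bound $\ell^{2+\epsilon}$ for lattices of $\mathbb{Q}$-rank one \cite{Drutu}, and Young and Cohen proved the conjecture for $\SL_n(\mathbb{Z})$ and $\mathbf{Sp}_{2n}(\mathbb{Z})$ with $n\geq5$ \cite{Young,Cohen}. Bestvina-Eskin-Wortman gave a polynomial bound when $|S|\geq3$ \cite{BEW}. Cesa gave a polynomial bound of degree $3\cdot2^n$ when $|S|\geq2$ and the $K$-type is $A_n$ with $n\geq2$ \cite{Cesa}.

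Leuzinger-Young then proved the conjecture for lattices in real Lie groups \cite{LY}. A recent preprint of K\"ohl proves it for all $K$ and $S$, together with its higher dimensional analogues \cite[Corollary C]{Kohl}. In these theorems the group is fixed first. The generators, the lengths of the relators and the coefficient of $\ell^2$ all depend on it in an unspecified way.

We will show that one inequality serves for all of these groups at once. Let $X$ be the product of the symmetric spaces and buildings of the factors of $G$, with the metric $d$ of Section \ref{secmetric} and a basepoint $o$. Put $|g|=d(o,go)$. This is a logarithmic height: for $\SL_n$ with the standard basepoint,
$$|g|=\sum_{v\in S}\log\big(\|g\|_v\,\|g^{-1}\|_v\big),$$
where $\|\cdot\|_v$ is the operator norm (squared at complex places). Let $\Sigma_r$ be the finite set $\{\gamma\in\Lambda : |\gamma|\leq r\}$. We say that $\Lambda$ is \emph{$C$-quadratic at scale $r$} if
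\begin{enumerate}[(Q1)]
\item every $\gamma\in\Lambda$ is a product of at most $C(1+|\gamma|/r)$ elements of $\Sigma_r$, and
\item the relations of length at most $C$ among the elements of $\Sigma_r$ define $\Lambda$, and the Dehn function of this presentation satisfies $\delta(\ell)\leq C\ell^2$ for all $\ell\geq1$.
\end{enumerate}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For all $K$, $\G$ and $S$ with $k(\G,S)\geq3$, every $S$-arithmetic subgroup of $\G(K)$ is $C$-quadratic at every sufficiently large scale.
\end{theorem}

A quadratic inequality is invariant under rescaling, so enlarging $r$ does not of itself lower the coefficient. The point of the theorem is that the coefficient stays bounded as the field, the number of factors and the dimension of $\G$ vary.

The second theorem says how large the scale has to be. Let $q_S$ be the largest of $2$ and the orders of the residue fields at the finite places in $S$. Let $D_K$ be the absolute value of the discriminant if $K$ is a number field, and $q^{2g}$ if $K$ is a function field of genus $g$ with field of constants $\mathbb{F}_q$.

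\begin{theorem}\label{effective}
Let $C$ be as in Theorem \ref{main}, and let $\G$ be simply connected. There is a constant $c$, depending only on the Killing-Cartan type of $\G$, such that the following hold.
\begin{enumerate}[(a)]
\item Suppose $\G$ is a Chevalley group, $o$ is the standard basepoint and $k(\G,S)\geq3$. If $\Lambda\leqslant\G(\OO_S)$ contains the principal congruence subgroup of level $\mathfrak{n}\neq0$, then $\Lambda$ is $C$-quadratic at every scale
$$r\geq c\log\big(D_K\,q_S\,|\OO_S/\mathfrak{n}|\big).$$
\item For any $\G$, fix basepoints as in Section \ref{secmetric} and a set $S_1$ with $k(\G,S_1)\geq3$. There is an $r_1$ such that for every $S\supseteq S_1$, the group $\G(\OO_S)$ is $C$-quadratic at every scale $r\geq r_1+c\log q_S$.
\end{enumerate}
\end{theorem}

The groups in \cite{Cesa} have $k(\G,S)\geq4$, so for them the bound $O(\ell^{3\cdot2^n})$ becomes $C\ell^2$ with $C$ independent of $n$, $K$ and $S$. The same $C$ works for $\SL_n(\mathbb{Z})$ for every $n\geq4$. With one absolute $c$, it works for $\SL_3(\mathbb{Z}[1/m])$ at scale $c\log p$, where $p$ is the largest prime dividing $m$; for $\SL_3(\mathbb{F}_p[t,t^{-1}])$ at scale $c\log p$; and for $\SL_3(\OO_K)$ at scale $c\log D_K$, where $K$ is any number field with at least two archimedean places, of any degree.

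None of the three factors in Theorem \ref{effective}(a) can be dropped, even if one only asks that $\Sigma_r$ generate. A generating set of $\SL_4(\mathbb{Z}[1/p])$ contains an element with $|\gamma|\geq\log p$. A nontrivial element of level $m$ in $\SL_4(\mathbb{Z})$ has an entry of size at least $m-1$. If $K$ is quadratic, some generator of $\SL_4(\OO_K)$ has an irrational entry, and that entry has a conjugate of size at least $\sqrt{D_K}/2$. We do not determine how $c$ depends on the type, or how $r_1$ depends on a nonsplit $\G$.

\subsection{Method and Earlier Work}
We fill a triangle by pushing a disk far out along rays in random directions, and then repair the few places where it is far from the lattice. This plan is due to Leuzinger-Young \cite{LY}, building on Young's use of the building at infinity \cite{Young2}. In place of their mixing estimates we use the marked points of Kleinbock-Margulis \cite{KM} (see \cite{KT} for the $S$-arithmetic case), with parabolic subgroups playing the role they have in Dani-Margulis \cite{DM}. We do not use any earlier bound on the Dehn function.

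Three things make the constant absolute. We push in at most three factors of $X$ and move in the others one at a time (Lemma \ref{simplices}). We push only in directions that are comparable to the best one for every dominant weight (Lemma \ref{directions}). Finally, a bound on the order of vanishing of a matrix coefficient (Lemma \ref{order}) shows that the gain from pushing and the loss from the size of the triangle are proportional to the same norm of the weight, which therefore cancels.

The idea of avoiding dependence on the dimension by using only a few types of vertices of a spherical building appears in work of Dikstein-Dinur on coboundary expansion \cite{DD}. Riley gave explicit constants, depending on $n$, for the undistortedness of $\SL_n(\mathbb{Z})$ \cite{Riley}. Generators of small height were found by Chinburg-Stover for $S$-unit groups of division algebras, when $S$ contains all small primes \cite{CS}.

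\subsection{Bounds}\label{secbounds}
The letters $C,C_0,C_1,\dots$ and $M$ stand for absolute constants. The constant implied by $O(\cdot)$ may depend on the Killing-Cartan type of $\G$, and on nothing else.

Except in the proof of Theorem \ref{main}, $\G$ is simply connected with a fixed embedding in a general linear group, and $\Gamma=\G(\OO_S)$. Fix a minimal subset $S_0\subseteq S$ with $k(\G,S_0)\geq3$. Then $|S_0|\leq3$, and $\G$ is isotropic at each place of $S_0$. Put $G_0=\prod_{v\in S_0}\G(K_v)$, a normal subgroup of $G$.

All error terms are measured by one parameter $\rho\geq1$, and we treat two cases together.
\begin{itemize}
\item In the \emph{split case}, $\G$ is a Chevalley group with its usual integral structure, and $\rho$ is any number with $\rho\geq1+\log(D_Kq_S)$. For number fields, Minkowski's bound gives $[K:\mathbb{Q}]=O(\rho)$.
\item In the \emph{general case}, $\rho$ is any number with $\rho\geq\rho_0+\log q_S$. Here $\rho_0$ is sufficiently large in terms of $K$, $\G$, $S_0$ and the choices fixed below, and does not depend on $S$. Thus any constant depending only on these data is $O(\rho)$.
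\end{itemize}

\section{Preliminaries}

\subsection{The metric}\label{secmetric}
Normalize the absolute values $|\cdot|_v$ so that the product formula holds. For every place $v$, let $X_v$ be the symmetric space or Bruhat-Tits building of $\G(K_v)$. Let $\mathbf{T}_v$ be a maximal $K_v$-split torus and $\mathfrak{a}_v=X_*(\mathbf{T}_v)\otimes\mathbb{R}$. The apartment of $\mathbf{T}_v$ is an affine space under $\mathfrak{a}_v$, and $a\in\mathbf{T}_v(K_v)$ translates it by the vector $\lambda$ with $\alpha(\lambda)=\log|\alpha(a)|_v$ for all roots $\alpha$ of $\mathbf{T}_v$. We give $\mathfrak{a}_v$ the norm
$$\|\lambda\|=\max_\alpha|\alpha(\lambda)|,$$
and $\mathfrak{a}_v^*$ the dual norm. Any two points lie in an apartment, so this defines an invariant function $d_v$ on $X_v\times X_v$. Set
$$X=\prod_{v\in S}X_v,\qquad d=\sum_{v\in S}d_v.$$
Segments and rays will always be those of the usual $CAT(0)$ structure, parametrized affinely. The next lemma is well known.

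\begin{lemma}\label{convex}
The function $d_v$ is a metric, and $d_v(x(t),y(t))$ is convex in $t$ for any two segments $x(t)$ and $y(t)$.
\end{lemma}

\begin{proof}
Given the triangle inequality, convexity follows once the contraction toward a point $x$ with ratio $t\in[0,1]$ is $t$-Lipschitz. In a building, a retraction onto an apartment sends a segment to a polygonal path of the same length, and this gives the triangle inequality. A segment is a finite union of pieces that each lie in an apartment with $x$, and this gives the Lipschitz bound. In the archimedean case, $\Ad$ embeds $X_v$ as a totally geodesic space of positive definite matrices, and $d_v(y,z)$ is a fixed multiple of the least $s$ with $e^{-s}y\leq z\leq e^sy$. The triangle inequality is then clear. Taking $x=1$, the Lipschitz bound is the L\"owner-Heinz inequality: $z\leq e^sy$ implies $z^t\leq e^{st}y^t$.
\end{proof}

A \emph{vector} $\xi$ is a class of asymptotic rays, of any speed, in $\prod_{v\in S_0}X_v$. For $x\in X$, let $x+t\xi$ be the point reached by following this ray for time $t$ in the coordinates in $S_0$. The velocity of the ray in $X_v$ is a dominant element $\lambda_v\in\mathfrak{a}_v$. We call $(\lambda_v)_{v\in S_0}$ the \emph{type} of $\xi$, and put $\|\xi\|=\sum\|\lambda_v\|$. Vectors carry the $G$-invariant metric $d_\infty(\xi,\xi')=\lim_{t\to\infty}d(x+t\xi,x+t\xi')/t$. By Lemma \ref{convex},
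\begin{equation}\label{push}
d(x+t\xi,\,x'+t'\xi')\leq d(x,x')+t\,d_\infty(\xi,\xi')+|t-t'|\,\|\xi'\|.
\end{equation}

For every $v$, fix $o_v\in X_v$ with stabilizer $\KK_v$. At finite places we take $o_v$ to be a special vertex, with $\KK_v=\G(\OO_v)$ for almost all $v$. In the split case we take the \emph{standard basepoint}: $\KK_v$ is $\G(\OO_v)$ at every finite place, and is the maximal compact subgroup determined by a Chevalley basis at the others. Put $o=(o_v)_{v\in S}$. Let $B_v=\KK_v$ for finite $v$, and $B_v=\{g : d_v(o_v,go_v)\leq1\}$ for archimedean $v$. Then $B=\prod_{v\in S_0}B_v$ is a compact symmetric neighborhood of $1$ in $G_0$. There are finitely many real and complex groups of each type, so
\begin{equation}\label{doubling}
\vol(B^2)/\vol(B)=O(1).
\end{equation}

\subsection{Parabolic subgroups and reduction theory}
Let $\mathbf{P}$ be a minimal $K$-parabolic subgroup, containing a maximal $K$-split torus $\mathbf{A}$. Let $\alpha_1,\dots,\alpha_n$ be the simple $K$-roots and $\Q_1,\dots,\Q_n\supseteq\mathbf{P}$ the corresponding maximal proper $K$-parabolic subgroups. (We allow $n=0$.) For each $v$, choose a minimal $K_v$-parabolic subgroup $\mathbf{P}_v\subseteq\mathbf{P}$, and choose $\mathbf{T}_v\subseteq\mathbf{P}_v$ so that its apartment contains $o_v$. In the split case these are the standard Borel subgroup and torus.

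We have $\G(K_v)=\KK_v\mathbf{P}_v(K_v)$. Every point of $X_v$ has the form $\kappa(o_v+\lambda)$ with $\kappa\in\KK_v$ and $\lambda$ dominant. If $v\in S$, then $\lambda$ is within $O(\log q_S)$ of the translation vector of some $a\in\mathbf{T}_v(K_v)$. In particular the orbit $\G(K_v)o_v$ is $O(\rho)$-dense in $X_v$.

Fix a $K$-basis of the Lie algebra $\mathfrak{g}$, a Chevalley basis in the split case. For $u\in\bigwedge^j\mathfrak{g}\otimes K_v$, let $\|u\|_v$ be the largest absolute value of a coordinate of an element of $\KK_vu$. For a maximal proper $K$-parabolic subgroup $\Q$, let $u_\Q$ be a $K$-rational vector spanning the top exterior power of the Lie algebra of its unipotent radical. With $\A$ the ring of adeles, define
$$\beta_\Q(g)=\sum_{\text{all }v}\log\|g_v^{-1}u_\Q\|_v\qquad(g\in\G(\A)).$$
By the product formula, $\beta_\Q$ is well defined, $\beta_\Q(1)\geq0$, and $\beta_{\gamma\Q\gamma^{-1}}(\gamma g)=\beta_\Q(g)$ for $\gamma\in\G(K)$. We regard $G$ as the subgroup of $\G(\A)$ with trivial components outside $S$.

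Write $u_i=u_{\Q_i}$, and let $\chi_i$ be the character by which $\Q_i$ acts on $u_i$. It is dominant, and on $\mathbf{A}$ it is a positive multiple of the $i$th fundamental weight. For a maximal torus $\mathbf{T}\subseteq\Q_i$, let
$$s_i=\max\{\chi_i(\lambda) : \lambda\in X_*(\mathbf{T})\otimes\mathbb{R},\ |\alpha(\lambda)|\leq1\text{ for all roots $\alpha$ of }\mathbf{T}\}.$$
This does not depend on $\mathbf{T}$, and $s_i=O(1)$. For every $v$,
\begin{equation}\label{samenorm}
s_i\text{ is the norm of $\chi_i$ in }\mathfrak{a}_v^*.
\end{equation}
To see this, take $\mathbf{T}\supseteq\mathbf{T}_v$ defined over $K_v$. The Galois group of $K_v$ fixes $\chi_i$ and permutes the roots, so averaging a maximizing $\lambda$ over its Galois orbit gives a maximizing $\lambda$ in $\mathfrak{a}_v$.

If $g=\kappa p$ with $\kappa\in\KK_v$ and $p\in\mathbf{P}_v(K_v)$, then $\|gu_i\|_v=|\chi_i(p)|_v\|u_i\|_v$. The Iwasawa projection of $g$ is dominated by its Cartan projection (\cite[Theorem 4.1]{Kostant}, \cite[(4.4.4)]{BT}), so $\log|\chi_i(p)|_v\leq s_id_v(o_v,go_v)$. Every vector in $\G(K_v)u_i$ is proportional to one in $\KK_vu_i$. Therefore, if $\Q$ is conjugate to $\Q_i$,
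\begin{equation}\label{lipschitz}
|\beta_\Q(g)-\beta_\Q(h)|\leq s_i\,d(go,ho)\qquad(g,h\in G).
\end{equation}

A \emph{simplex} is a set, possibly empty, of maximal proper $K$-parabolic subgroups that contain a common minimal one. It has at most $n$ elements. We say that $g\in\G(\A)$ is \emph{$R$-marked} if there is a simplex $\sigma$ such that $|\beta_\Q(g)|\leq R$ for $\Q\in\sigma$, and $\beta_\Q(g)\geq-R$ whenever $\sigma\cup\{\Q\}$ is a simplex.

\begin{proposition}\label{reduction}
\begin{enumerate}[(i)]
\item If $g\in G$ is $R$-marked, then $d(go,\Gamma o)=O(R+\rho)$.
\item In the split case, the orbit of $o$ under the principal congruence subgroup of level $\mathfrak{n}$ is $O(\rho+\log|\OO_S/\mathfrak{n}|)$-dense in $\Gamma o$.
\end{enumerate}
\end{proposition}

This is proved in Section \ref{secreduction}.

\subsection{Filling loops by means of random paths}
Let $Z$ be a countable set with a map to $X$ whose image is within Hausdorff distance $\rho$ of $\Gamma o$. We measure distances in $Z$ through this map. Paths and loops in $Z$ are taken in the complete graph on $Z$, and a step from a vertex to itself is ignored. A \emph{filling} of a loop is an expression for it, in the fundamental group of this graph, as a product of conjugates of loops. These loops are the \emph{cells} of the filling.

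Fix $r>0$. An edge $xy$ is \emph{long} if $d(x,y)>r$, and \emph{short} otherwise. The \emph{energy} of a path is the sum of $(d(x,y)/r)^2$ over its long edges, and the energy of a filling is the sum of the energies of its cells. An energy is either $0$ or greater than $1$. For a finite set $\tau\subseteq Z$, put $m_\tau=\max(1,\diam(\tau)/r)$.

\begin{proposition}\label{paths}
There is an absolute integer $C_0\geq3$ with the following property. Let $\epsilon>0$, and suppose $r\geq c\rho$, where $c$ is sufficiently large in terms of $\epsilon$ and the type of $\G$. Then there are random paths $p(x,y)$ from $x$ to $y$, defined on one probability space for all distinct $x,y\in Z$, such that $p(y,x)$ is the reverse of $p(x,y)$ and the following hold.
\begin{enumerate}[(i)]
\item For a pair $\tau=\{x,y\}$, the path $p(x,y)$ has fewer than $C_0m_\tau$ edges, and its expected energy is at most $\epsilon m_\tau$.
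\item For a triple $\tau=\{x,y,z\}$, the loop $p(x,y)p(y,z)p(z,x)$ has fillings by at most $C_0m_\tau^2$ triangles, and the infimum of their energies has expectation at most $\epsilon m_\tau^2$.
\end{enumerate}
\end{proposition}

The proof of Proposition \ref{paths} occupies Sections \ref{secdirections}--\ref{secpaths}. We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{main} and \ref{effective}]
Take $\epsilon=1/(6C_0^3)$, and let $r$ be as in Proposition \ref{paths}. Let $\theta$ be the random substitution that replaces each long edge $xy$ by $p(x,y)$ and leaves short edges alone. It is an endomorphism of the fundamental groupoid of the graph.

For a path, let $E'$ be the sum of $d(x,y)/r$ over its long edges; this is at most its energy. By Proposition \ref{paths}(i), applying $\theta$ adds at most $C_0E'$ edges, and for some outcome it reduces $E'$ by at least half. Start with a single edge $xy$ and repeat until $E'<1$, which means $E'=0$. We obtain a path from $x$ to $y$ with at most $1+2C_0d(x,y)/r$ edges, all short.

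Now let $\omega$ be a loop of $\ell$ short edges. We consider only fillings whose cells have at most $C_0$ edges. By repeating a vertex, write $\omega$ as $x_0,\dots,x_L=x_0$, with $L\leq2\ell$ a power of two. Gromov's dyadic subdivision fills $\omega$ by the triangles
$$(x_{2^ij},\ x_{2^ij+2^{i-1}},\ x_{2^i(j+1)}),\qquad 2\leq2^i\leq L,\quad 0\leq j<L/2^i.$$
There are at most $2\ell$ of them, and their energy is at most $\sum_i3\cdot4^iL/2^i\leq24\ell^2$.

We claim that a filling of $\omega$ of energy $E>0$ can be replaced by one of energy at most $E/2$ with at most $2C_0^4E$ more cells. Apply $\theta$ to the filling. This fixes $\omega$ and every cell of energy $0$. Let $\zeta$ be a cell of energy $E_\zeta>1$. Its vertex set has diameter at most $C_0r\sqrt{E_\zeta}$, and $\zeta$ is a product of at most $C_0$ triangles on that set. Let $\zeta'$ be the loop obtained by replacing \emph{every} edge $xy$ of $\zeta$ by $p(x,y)$. By Proposition \ref{paths}(ii), $\zeta'$ has fillings by at most $C_0^4E_\zeta$ triangles, and the infimum of their energies has expectation at most $\epsilon C_0^3E_\zeta$.

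The loops $\theta(\zeta)$ and $\zeta'$ differ by one cell for each short edge $xy$ of $\zeta$, namely $p(x,y)$ followed by $yx$. By Proposition \ref{paths}(i), such a cell has at most $C_0$ edges and expected energy at most $\epsilon$. So $\theta(\zeta)$ has fillings by at most $2C_0^4E_\zeta$ cells, and the infimum of their energies has expectation at most $2\epsilon C_0^3E_\zeta=E_\zeta/3$. Summing over $\zeta$ and choosing an outcome proves the claim.

Repeating the claim finitely many times gives a filling of energy $0$, so that all of its edges are short. It has at most $2\ell+96C_0^4\ell^2$ cells.

Suppose $Z=\Lambda$ is a group, mapped to $X$ by an orbit map. The short edges form its Cayley graph with respect to $\Sigma_r$. Passing between a word and an edge path costs at most one relation of length at most $2$ for each letter. Hence $\Lambda$ is $C$-quadratic at scale $r$, with $C=100C_0^4$.

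It remains to choose $\rho$ so that the orbit of $\Lambda$ is within Hausdorff distance $\rho$ of $\Gamma o$. For Theorem \ref{effective}(a), Proposition \ref{reduction}(ii) allows $\rho=O(\log(D_Kq_S|\OO_S/\mathfrak{n}|))$. For Theorem \ref{effective}(b), take $S_0\subseteq S_1$ and $\rho=\rho_0+\log q_S$. For Theorem \ref{main}, let $\Gamma$ be the group of $S$-integral points of the simply connected cover of $\G$, which acts on the same space $X$. Its image in $\G(K)$ is commensurable with $\Lambda$ \cite[I.3.2.9]{Margulis}. So any orbit of $\Lambda$ is at finite Hausdorff distance from $\Gamma o$, and every large $\rho$ will do.
\end{proof}

\subsection{Further preliminaries}
Call a point of $X$ \emph{tame} if at most two of its coordinates lie outside the orbits $\G(K_v)o_v$. A tame point is within $O(\rho)$ of $Go$, however large $S$ is. Standard simplices carry the $\ell^1$ metric on barycentric coordinates.

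\begin{lemma}\label{simplices}
To each ordered tuple $(x_0,\dots,x_j)$ in $Go$, with $j\leq2$, one can assign a map $f$ from the $j$-simplex to the tame points of $X$ that sends the vertices to the $x_i$. The assignment is continuous, $G$-equivariant and compatible with faces. If the tuple has diameter $D$, then $f$ is $C_2D$-Lipschitz and stays within $2D$ of $x_0$.
\end{lemma}

\begin{proof}
Order $S$. Let $c_{xy}:[0,1]\to X$ be the path of constant speed $d(x,y)$ that moves the coordinates from $x_v$ to $y_v$ along segments, one after another. We claim that
$$d(c_{xy}(t),c_{xy'}(t))\leq3d(y,y').$$
Since $d$ is a sum over $v$, we may assume that $y$ and $y'$ differ in a single coordinate $v$. Match the two paths stage by stage, linearly during stage $v$. By Lemma \ref{convex}, matched points are within $d(y,y')$ of each other. Their arclength parameters differ by at most $d(y,y')$, and so do the arclength parameters at time $t$. This proves the claim. The same argument applies to a change of $x$.

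Put $[x,y](t)=c_{xy}(\max(0,2t-1))$. Define $f(t_0,t_1)=[x_0,x_1](t_1)$ and
$$f(t_0,t_1,t_2)=\Big[x_0,\ [x_1,x_2]\Big(\frac{t_2}{t_1+t_2}\Big)\Big](t_1+t_2).$$
The last map is constant where $t_1+t_2\leq1/2$, and the claim gives the Lipschitz bound elsewhere. The other properties are immediate.
\end{proof}

\begin{lemma}\label{chart}
For each $v\in S_0$ there is a $K_v$-morphism $\varphi_v$ from an affine space to $\G$, with $\varphi_v(0)=1$ and with surjective differential at $0$. In the split case there is one morphism, defined over $\mathbb{Z}$, that has these properties over every field.
\end{lemma}

\begin{proof}
The unipotent radical $\mathbf{U}_v$ of $\mathbf{P}_v$ is $K_v$-isomorphic to an affine space. The $\G(K_v)$-conjugates of its Lie algebra span a $\G$-submodule of $\mathfrak{g}$, because $\G(K_v)$ is Zariski dense. Over the algebraic closure, this submodule contains the root spaces of the highest root and the highest short root, and hence all root spaces. It is an ideal, so it contains the coroots. These span the Lie algebra of a maximal torus because $\G$ is simply connected. So the submodule is $\mathfrak{g}$, and we let $\varphi_v$ be the product map on finitely many conjugates of $\mathbf{U}_v$.

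In the split case, multiply together the root groups $x_\alpha(t)$ for all roots $\alpha$ and the groups $x_\alpha(1)x_{-\alpha}(t)x_\alpha(-1)$ for all simple $\alpha$.
\end{proof}

\begin{lemma}\label{order}
Let $\G$ be an almost simple group over an algebraically closed field, with Borel subgroup $\mathbf{B}$ and maximal torus $\mathbf{T}\subseteq\mathbf{B}$. Let $F\neq0$ be a regular function with $F(bgb')=\chi'(b)F(g)\chi(b')$ for $b,b'\in\mathbf{B}$, where $\chi$ and $\chi'$ are characters. Let $s$ be the maximum of $\chi(\lambda)$ over those $\lambda\in X_*(\mathbf{T})\otimes\mathbb{R}$ with $|\alpha(\lambda)|\leq1$ for all roots $\alpha$. Then $F$ vanishes to order at most $4s$ at every point.
\end{lemma}

\begin{proof}
The order of vanishing is upper semicontinuous and constant on Bruhat cells. The closure of every cell contains $1$, so the order is largest at $1$. Also, $F$ has no zero on the open cell.

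The longest element of the Weyl group is the product of the reflections in a set of strongly orthogonal positive roots $\eta_1,\dots,\eta_l$ \cite{Cascade}. The corresponding rank one subgroups commute. In each of them use the identity
$$\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}.$$
It shows that $F(\prod_jx_{-\eta_j}(t))$ is a nonzero multiple of $t^{\chi(\mu)}$, where $\mu=\sum_j\eta_j^\vee$. So the order at $1$ is at most $\chi(\mu)$. For any root $\alpha$, the integrality of Cartan numbers and Bessel's inequality give
$$|\alpha(\mu)|\leq\sum_j\alpha(\eta_j^\vee)\,\eta_j(\alpha^\vee)=4\sum_j\cos^2\angle(\alpha,\eta_j)\leq4.$$
Thus $\chi(\mu)\leq4s$.
\end{proof}

Let $I_v$ be $\OO_v$, $[0,1)$ or $[0,1)+i[0,1)$, according as $v$ is finite, real or complex, with its uniform probability measure. The following estimate is standard \cite{KM,KT}. We recall its proof because we need a constant independent of $K_v$.

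\begin{lemma}\label{polynomials}
Let $p$ be a polynomial over $K_v$ in $N$ variables, of degree at most $l$, whose largest coefficient has absolute value $1$. Then $|p|_v\leq c$ on $I_v^N$, and for $0<\epsilon<1$ the set where $|p|_v<\epsilon$ has measure at most $c\epsilon^{1/c}$. Here $c$ depends only on $N$ and $l$.
\end{lemma}

\begin{proof}
The first claim is clear. If $N=1$, factor $p=a\prod(x-z_j)$ over the algebraic closure. Then $|a|_v\prod\max(1,|z_j|_v)\geq4^{-l}$. So if $\epsilon$ is small and $|p(x)|_v<\epsilon$, then $|x-z_j|_v<4\epsilon^{1/l}\max(1,|z_j|_v)$ for some $j$. For $x\in I_v$ this forces $z_j$ to be bounded, and confines $x$ to a set of measure at most a constant times $\epsilon^{1/l}$.

For $N>1$, view $p$ as a polynomial in the last variable. By induction, one of its coefficients has absolute value at least $\sqrt\epsilon$ outside a set of the required size. Now apply the case $N=1$ and Fubini's theorem.
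\end{proof}

\section{Balanced Directions}\label{secdirections}

Let $C_1$ be an absolute constant, large enough for the next lemma. A vector $\xi$ of type $(\lambda_v)$ is \emph{balanced} if $\|\xi\|\leq C_1$ and there is a $v\in S_0$ such that
$$\chi(\lambda_v)\geq\|\chi\|/C_1\quad\text{for every dominant }\chi\in\mathfrak{a}_v^*.$$
The next lemma is the only place where we need the rank to be at least $3$.

\begin{lemma}\label{directions}
There are a vector $\xi_*$ fixed by $\prod_{v\in S_0}\mathbf{P}_v(K_v)$ and a $G_0$-invariant family $\mathcal{P}$ of $C_1$-Lipschitz maps from the $1$-simplex to the balanced vectors, such that
\begin{enumerate}[(i)]
\item any two vectors in $G_0\xi_*$ are joined by a path in $\mathcal{P}$, and
\item any map on the boundary of the $2$-simplex whose three sides lie in $\mathcal{P}$ extends to a $C_1$-Lipschitz map from the $2$-simplex to the balanced vectors.
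\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=k(\G,S_0)$. By minimality, $|S_0|=1$ or $k\leq4$.

\emph{Suppose $k\leq8$.} Only finitely many root systems occur, so constants that depend on them are absolute. Give $\mathfrak{a}_v$ the Euclidean norm $(\sum_\alpha\alpha(\lambda)^2)^{1/2}$, and give $\prod_{v\in S_0}X_v$ the resulting $CAT(0)$ metric. Its unit vectors form the Tits boundary. This is a $CAT(1)$ spherical building of dimension $k-1\geq2$, and $d_\infty$ is at most a constant times the Tits metric \cite[II.9--II.10]{BH}. In an irreducible root system, a nonzero dominant weight is positive on every nonzero dominant vector. By compactness, all unit vectors are balanced for a suitable $C_1$.

Let $\xi_*$ be a unit vector in the chamber of $\prod\mathbf{P}_v$, and let $\mathcal{P}$ consist of the Tits geodesics of length at most $\pi$. Then (i) holds. Consider a triangle of such geodesics. Its types form a curve of length at most $3\pi$ in the model chamber, which has dimension at least $2$. By comparing volumes, this curve misses the $\epsilon_0$-ball about some type $\lambda$, where $\epsilon_0>0$ is absolute. Choose a unit vector $\xi_0$ whose antipodes have type $\lambda$. A point at distance more than $\pi-\epsilon_0$ from $\xi_0$ is within $\epsilon_0$ of an antipode of $\xi_0$, as one sees in a common apartment. So the triangle lies in the ball of radius $\pi-\epsilon_0$ about $\xi_0$. By the $CAT(1)$ inequality, coning it to $\xi_0$ along geodesics gives an extension whose Lipschitz constant depends only on $\epsilon_0$.

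\emph{Suppose $k\geq9$.} Then $S_0=\{v\}$, and the root system of $\mathbf{T}_v$ has type $A_k$, $B_k$, $C_k$, $BC_k$ or $D_k$. By \cite[\S\S6--7]{Tits}, the building at infinity comes from a projective space in type $A_k$, and from a polar space of rank $k$ in the other types. By a subspace we mean a singular subspace in the polar case, and we count dimension so that points have dimension $1$. For $1\leq j\leq k-2$, the subspaces of dimension $j$ are the vertices in the direction $\lambda_j=e_1+\dots+e_j$, in the usual coordinates. Chains of such subspaces span simplices.

In the polar case, call two subspaces orthogonal if each point of one is collinear with or equal to each point of the other. In the projective case, call any two subspaces orthogonal. Pairwise orthogonal subspaces span a subspace. A point is orthogonal to at least a hyperplane of any maximal subspace. So, given subspaces of total dimension $j<k$, some subspace of dimension $k-j$ is orthogonal to all of them.

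Let $m=\lfloor k/7\rfloor$, so that $3m\leq k-2$ and $k+1\leq14m$. We claim that
$$\|\lambda_j\|\leq2\quad\text{and}\quad\chi(\lambda_j)\geq\|\chi\|/14$$
for $m\leq j\leq3m$ and all dominant $\chi$. The first inequality is clear. In type $A_k$, write $\chi=(c_1\geq\dots\geq c_{k+1})$ with $\sum c_i=0$. Then $\|\chi\|$ is the largest of the partial sums $c_1+\dots+c_j$. These are concave in $j$ and vanish at $j=0$ and $j=k+1$, which gives the claim. In the other types, $\chi=(c_1\geq\dots\geq c_{k-1}\geq|c_k|)$ and $\|\chi\|\leq\sum|c_i|\leq(k/j)\chi(\lambda_j)$.

For a subspace $V$ with $m\leq\dim V\leq3m$, let $\xi_V$ be the vector of type $\lambda_{\dim V}$ that points to $V$. The vectors pointing into a closed chamber form a copy of the dominant cone, on which $d_\infty$ is given by $\|\cdot\|$. So we may form convex combinations of the $\xi_V$ along a chain, and by the claim they are balanced.

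Let $\xi_*=\xi_V$ for the $m$-dimensional subspace $V$ fixed by $\mathbf{P}_v$. Let $\mathcal{P}$ consist of the paths that pass linearly, in four equal steps, through
$$\xi_V,\quad\xi_{V+W},\quad\xi_W,\quad\xi_{W+V'},\quad\xi_{V'},$$
where $V$, $W$ and $V'$ have dimension $m$ and $W$ is orthogonal to $V$ and $V'$. Then (i) holds.

A triangle of such paths involves six subspaces of dimension $m$. Since $k-6m\geq m$, a seventh one is orthogonal to all six. Label the seven vertices of the barycentric subdivision of the $2$-simplex by these subspaces, with the seventh at the center. The labels on any simplex of this subdivision are pairwise orthogonal. Send its barycenter to $\xi_V$, where $V$ is the sum of those labels, and extend linearly over the second barycentric subdivision. This is the extension required in (ii).
\end{proof}

\section{Nondivergence}\label{secnondiv}

Put $M=25C_1$. We show that a point pushed far enough in a balanced direction is likely to lie near $\Gamma o$ after a very small random perturbation.

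\begin{proposition}\label{nondiv}
There is a $\rho_1=O(\rho)$ such that for all $\gamma\in\Gamma$ and $D\geq0$ there is a random element $w\in G_0$ with the following properties.
\begin{enumerate}[(i)]
\item If $h\in G$ and $d(ho,\gamma o)\leq D$, then $h^{-1}wh\in B$.
\item If $y$ is tame, $d(y,\gamma o)\leq D+6$, $\xi$ is balanced and $t\geq MD$, then for all $R\geq0$,
$$\operatorname{Prob}\big[\,d(w(y+t\xi),\Gamma o)>R\,\big]\leq e^{1-R/\rho_1}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugating by $\gamma$, we may assume $\gamma=1$. Let $\varphi=(\varphi_v)_{v\in S_0}$ be as in Lemma \ref{chart}, with $\varphi_v$ defined on $K_v^{N_v}$. A \emph{box} is a set $\prod_{v\in S_0}(z_v+b_vI_v^{N_v})$ with $b_v\in K_v^\times$. We will take $w=\varphi(x)$, where $x$ is uniformly distributed in a box $\bx_0=\prod b_vI_v^{N_v}$ with $|b_v|_v\leq1$.

\emph{Step 1: the size of $\bx_0$.} Let $v\in S_0$. The Cartan decomposition gives $\log\|\Ad h\|_v=d_v(o_v,ho_v)+O(\rho)$, with no error term at the finite places in the split case. Also $\|\Ad w-1\|_v\leq e^{O(\rho)}|b_v|_v$. So, for $h$ as in (i),
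$$\|\Ad(h^{-1}wh)-1\|_v\leq e^{2D+O(\rho)}|b_v|_v.$$
There is a threshold $e^{-O(\rho)}$ such that $g\in B_v$ whenever $\|\Ad g-1\|_v$ is below it. At a finite place in the split case the threshold is $1$. Otherwise it exists because $\Ad$ is proper on $\G(K_v)$ and its kernel lies in the interior of $B_v$. So (i) holds for suitable $b_v$ with
\begin{equation}\label{boxsize}
\log|b_v|_v\geq-2D-O(\rho).
\end{equation}

\emph{Step 2: no parabolic subgroup is deep on all of $\bx_0$.} The point $y+t\xi$ has at most five coordinates outside the orbits of the $o_v$. Choose $g\in G$ with $d(go,y+t\xi)=O(\rho)$. We claim that for every maximal proper $K$-parabolic subgroup $\Q$,
\begin{equation}\label{supbound}
\sup_{x\in\bx_0}\beta_\Q(\varphi(x)g)\geq-O(\rho).
\end{equation}

Suppose $\Q$ is conjugate to $\Q_i$, and let $(\lambda_v)$ be the type of $\xi$. Choose $g'=(\kappa_va_v)\in G_0$ with $d(g'o,o+t\xi)=O(\rho)$, where $\kappa_v\in\KK_v$ and $a_v\in\mathbf{T}_v(K_v)$ translates by $t\lambda_v+O(\rho)$. By \eqref{push}, $d(go,g'o)\leq D+O(\rho)$. Using \eqref{lipschitz} and $\beta_\Q(1)\geq0$, we get
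\begin{equation}\label{localsum}
\beta_\Q(wg)\geq\sum_{v\in S_0}\log\frac{\|a_v^{-1}\kappa_v^{-1}w_v^{-1}u_\Q\|_v}{\|u_\Q\|_v}-s_iD-O(\rho).
\end{equation}

Fix $v\in S_0$. The vector $u_\Q$ is proportional to $\kappa_v'u_i$ for some $\kappa_v'\in\KK_v$. Let $n_0\in\G(K_v)$ represent the longest element of the Weyl group of $\mathbf{T}_v$, with $n_0\in\G(\mathbb{Z})$ in the split case. Put $\chi_v^*=-n_0\chi_i\in\mathfrak{a}_v^*$. It is dominant, and it has norm $s_i$ by \eqref{samenorm}.

Let $\mu$ be a dominant cocharacter of $\mathbf{T}_v$ that defines $\Q_i$. In the exterior power containing $u_i$, the highest weight space of $\mu$ is the line through $u_i$. So the lowest weight space of the dominant cocharacter $-n_0\mu$ is the line through $n_0u_i$. Let $\psi$ be the linear form with $\psi(n_0u_i)=1$ that vanishes on the other weight spaces of $-n_0\mu$. Its kernel is stable under $\mathbf{P}_v$, and $\psi(a^{-1}u)=\chi_v^*(a)\psi(u)$ for $a\in\mathbf{T}_v(K_v)$. The function $F(h)=\psi(hu_i)$ therefore satisfies the hypotheses of Lemma \ref{order} with $\chi=\chi_i$. For $w=\varphi(x)$, the term for $v$ in \eqref{localsum} is at least
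$$t\chi_v^*(\lambda_v)+\log|p(x_v)|_v-O(\rho),\qquad\text{where } p(x_v)=F(\kappa_v^{-1}\varphi_v(x_v)^{-1}\kappa_v').$$

Since $\varphi_v$ is smooth at $0$, Lemma \ref{order} shows that the polynomial $p$ has a nonzero coefficient in degree at most $4s_i$. In fact one such coefficient has absolute value at least $e^{-O(\rho)}$. In the general case, and for the two archimedean fields in the split case, this follows from the compactness of $\KK_v\times\KK_v$. At a finite place in the split case, $p$ has coefficients in $\OO_v$ and $F(n_0)=1$. Applying Lemmas \ref{chart} and \ref{order} over the algebraic closure of the residue field then shows that one such coefficient is a unit.

By \eqref{boxsize}, the polynomial $p(b_vx_v)$ has a coefficient of absolute value at least $e^{-8s_iD-O(\rho)}$. By Lemma \ref{polynomials}, the same lower bound holds for the supremum of $|p|_v$ on $b_vI_v^{N_v}$. The variables $x_v$ can be chosen independently. All the numbers $\chi_v^*(\lambda_v)$ are nonnegative, and one of them is at least $s_i/C_1$ because $\xi$ is balanced. So the supremum in \eqref{supbound} is at least
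$$s_i\,(t/C_1-24D-D)-O(\rho)\geq-O(\rho).$$

\emph{Step 3: most points of $\bx_0$ are marked.} Divide each box into \emph{children} by halving its sides at archimedean places, and by passing to cosets of the next smaller ideal at finite places. Up to an additive constant, the function $\phi_\Q(x)=\beta_\Q(\varphi(x)g)$ is a sum of at most three terms $\log\|p_v(x_v)\|_v$. Here each $p_v$ is a vector of polynomials whose degrees are bounded in terms of $\varphi_v$.

On a given box, rescale $p_v$ to $I_v^{N_v}$ and apply Lemma \ref{polynomials} to the coordinate with the largest coefficient. Passing to a child changes the logarithm of the largest coefficient by $O(\rho)$. We find a $\rho'=O(\rho)$ such that for every $\Q$ and every box $\bx$,
\begin{enumerate}[(a)]
\item the supremum of $\phi_\Q$ on a child of $\bx$ is at least $\sup_\bx\phi_\Q-\rho'$, and
\item the proportion of $\bx$ on which $\phi_\Q<\sup_\bx\phi_\Q-R$ is at most $e^{1-R/\rho'}$.
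\end{enumerate}
By \eqref{supbound} we may also assume that $\sup_{\bx_0}\phi_\Q\geq-\rho'$ for all $\Q$.

Enumerate the subgroups $\Q$. Given $x\in\bx_0$, let $\bx_0\supset\bx_1\supset\cdots$ be the successive children containing $x$. We build a simplex $\sigma$, starting from $\sigma=\emptyset$. At stage $j$, as long as there is a $\Q\notin\sigma$ such that $\sigma\cup\{\Q\}$ is a simplex and $\sup_{\bx_j}\phi_\Q<-\rho'$, add the first such $\Q$ to $\sigma$. There are at most $n$ additions in all, and none at stage $0$.

A subgroup $\Q$ added at stage $j$ was not eligible at the end of stage $j-1$. Hence $\sup_{\bx_{j-1}}\phi_\Q\geq-\rho'$, and $\sup_{\bx_j}\phi_\Q\geq-2\rho'$ by (a). What happens up to stage $j$ depends only on $\bx_j$. So for each $l$, the boxes at which the $l$th addition occurs are disjoint. By (b), outside a set of probability $ne^{1-R/\rho'}$, every $\Q$ in the final simplex $\sigma$ satisfies
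$$-2\rho'-R\leq\phi_\Q(x)\leq0.$$
If $\Q\notin\sigma$ and $\sigma\cup\{\Q\}$ is a simplex, then $\sup_{\bx_j}\phi_\Q\geq-\rho'$ for all $j$, so $\phi_\Q(x)\geq-\rho'$ by continuity.

Thus $wg$ is $(R+2\rho')$-marked with probability at least $1-ne^{1-R/\rho'}$. Since $d(wgo,w(y+t\xi))=O(\rho)$, Proposition \ref{reduction}(i) gives (ii).
\end{proof}

\section{Random Paths}\label{secpaths}

\begin{proof}[Proof of Proposition \ref{paths}]
Assume $r\geq16\rho$, and order $Z$. For $z\in Z$, choose $\gamma_z\in\Gamma$ with $d(\gamma_zo,z)\leq\rho$. Choose a Borel map $\pi:X\to Z$ with $d(x,\pi x)\leq d(x,\Gamma o)+2\rho$. A \emph{frame} at $z$ is an element $g_z\in\gamma_zG_0$. Our probability space consists of the frames $g_z=\gamma_zb_z$, where the $b_z$ are independent and uniformly distributed in $B$ for Haar measure.

\emph{Step 1: maps attached to frames.} Let $\tau\subseteq Z$ have at most three elements, with any frames. Let $f_\tau$ be the map that Lemma \ref{simplices} assigns to the points $g_zo$, $z\in\tau$. We define a map $\xi_\tau$ from the same simplex to the balanced vectors.

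For a single point, put $\xi_z=g_z\xi_*$. Next, let $P_0=\prod_{v\in S_0}\mathbf{P}_v(K_v)$. Fix a representative $\nu$ of each Bruhat cell $P_0\nu P_0$ in $G_0$, and a path $c_\nu\in\mathcal{P}$ from $\xi_*$ to $\nu\xi_*$. For a pair $x<y$, write the $G_0$-component of $g_x^{-1}g_y$ in Bruhat normal form $u\nu u'$, with $u,u'\in P_0$. Put $\xi_{\{x,y\}}=g_xu\,c_\nu$. This is a path in $\mathcal{P}$ from $\xi_x$ to $\xi_y$. For a triple, let $\xi_\tau$ be any extension of the three paths given by Lemma \ref{directions}(ii).

Put $D_\tau=0$ if $|\tau|=1$, and $D_\tau=4rm_\tau$ otherwise. Let $\delta=r/C_3$, where $C_3$ is chosen below, and let $J_\tau=\lceil MD_\tau/\delta\rceil$. For $\jj\in\mathbb{Z}_{\geq0}^\tau$ with coordinate sum $|\jj|\geq J_\tau$, define
$$\Phi_\tau(\jj)=f_\tau(\jj/|\jj|)+\delta|\jj|\,\xi_\tau(\jj/|\jj|).$$
For a single point this reads $\Phi_z(j)=g_zo+\delta j\xi_z$, for all $j\geq0$. If $\tau'\subset\tau$, then $J_{\tau'}\leq J_\tau$, and $\Phi_\tau$ agrees with $\Phi_{\tau'}$ where both are defined. If $|\tau|\leq2$, then $\Phi_\tau$ is a Borel function of the frames, and multiplying the frames on the left by $w\in G_0$ replaces $\Phi_\tau$ by $w\Phi_\tau$.

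Call $\jj$ and $\jj'$ \emph{adjacent} if $\jj-\jj'$ has the form $\pm e_z$ or $e_z-e_{z'}$. Suppose that $g_z\in\gamma_zB^2$ for $z\in\tau$, and let $z_0$ be the first element of $\tau$. Then $d(g_zo,\gamma_zo)\leq6$, and the points $g_zo$ have diameter at most $D_\tau/2$. So $f_\tau$ stays within $D_\tau+6$ of $\gamma_{z_0}o$. The points $\gamma_zo$ lie within $D_\tau$ of $\gamma_{z_0}o$. For adjacent nonzero $\jj$ and $\jj'$, the points $\jj/|\jj|$ and $\jj'/|\jj'|$ are at most $2/|\jj|$ apart. Hence \eqref{push} gives
\begin{equation}\label{mesh}
d(\Phi_\tau(\jj),\Phi_\tau(\jj'))\leq(C_2/M+3C_1)\,\delta\leq r/4
\end{equation}
for all adjacent $\jj$ and $\jj'$ in the domain, once the absolute constant $C_3$ is large enough. Note that $J_\tau$ is at most an absolute constant times $m_\tau$.

\emph{Step 2: averaging.} Let $E\geq0$ be a Borel function of the frames $\mathbf{g}=(g_z)_{z\in\tau}$. Suppose we are given a list of $L$ adjacent pairs $(\jj,\jj')$ in the domain of $\Phi_\tau$, with the following property: for all $\mathbf{g}\in\prod\gamma_zB^2$ and $w\in G_0$, the number $E(w\mathbf{g})$ is at most the total energy of the edges from $\pi(w\Phi_\tau(\jj))$ to $\pi(w\Phi_\tau(\jj'))$, where $\Phi_\tau$ is built from $\mathbf{g}$. We claim that
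\begin{equation}\label{average}
\mathbb{E}[E]\leq\eta L,
\end{equation}
where $\eta\to0$ as $r/\rho\to\infty$, at a rate that depends only on the type of $\G$.

Let $w$ be the random element that Proposition \ref{nondiv} provides for $\gamma_{z_0}$ and $D_\tau$. Fix $\mathbf{g}\in\prod\gamma_zB^2$. For one pair in the list, let $R$ be the larger of the distances from $w\Phi_\tau(\jj)$ and $w\Phi_\tau(\jj')$ to $\Gamma o$. By \eqref{mesh}, the corresponding edge has length at most $r/2+2R$. Its energy is therefore $0$ if $R\leq r/4$, and at most $(4R/r)^2$ otherwise. By Proposition \ref{nondiv}(ii), the average of $E(w\mathbf{g})$ over $w$ is at most $\eta'L$, where $\eta'\to0$ as $r/\rho_1\to\infty$.

By Proposition \ref{nondiv}(i), $w^{-1}\gamma_zB\subseteq\gamma_zB^2$ for $z\in\tau$. So for each value of $w$, invariance of Haar measure gives
$$\int_{\prod\gamma_zB}E(\mathbf{g})\,d\mathbf{g}\leq\int_{\prod\gamma_zB^2}E(w\mathbf{g})\,d\mathbf{g}.$$
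Averaging over $w$ and using \eqref{doubling} proves \eqref{average}.

\emph{Step 3: paths.} Let $\tau=\{x,y\}$ and $J=J_\tau$. The path $p(x,y)$ starts at $x$, passes through the images under $\pi$ of
\begin{gather*}
\Phi_x(0),\ \Phi_x(1),\ \dots,\ \Phi_x(J)=\Phi_\tau(J,0),\\
\Phi_\tau(J-1,1),\ \dots,\ \Phi_\tau(0,J)=\Phi_y(J),\\
\Phi_y(J-1),\ \dots,\ \Phi_y(0),
\end{gather*}
and ends at $y$. It has at most $3J+2$ edges. The first and last are short, since they have length at most $3\rho+6$. Apply \eqref{average} to the three remaining parts, with the sets $\{x\}$, $\tau$ and $\{y\}$. The expected energy is at most $3\eta J$. This gives (i).

\emph{Step 4: triangles.} Let $\tau=\{x,y,z\}$ and $J=J_\tau$. For each pair $\tau'\subset\tau$, adjacency divides the trapezoid $\{\jj\in\mathbb{R}_{\geq0}^{\tau'} : J_{\tau'}\leq|\jj|\leq J\}$ into at most $J^2$ triangles. Map these to $Z$ by $\pi\Phi_{\tau'}$. By \eqref{average} for $\tau'$, their expected energy is at most $3\eta J^2$.

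Use the three trapezoids to move the middle parts of $p(x,y)$, $p(y,z)$ and $p(z,x)$ up to level $J$. The parts along the rays then cancel. What remains is a conjugate of the loop $\omega$ obtained by applying $\pi\Phi_\tau$ to the boundary of the triangle $\{\jj\in\mathbb{R}_{\geq0}^\tau : |\jj|=J\}$.

Let $E$ be the infimum of the energies of the fillings of $\omega$ by at most $J^2$ triangles. The loop $\omega$ involves only the maps attached to pairs, so $E$ is a Borel function of the frames. Adjacency divides the triangle $\{|\jj|=J\}$ into $J^2$ small triangles. If $\Phi_\tau$ is built from $\mathbf{g}$, then their images under $\jj\mapsto\pi(w\Phi_\tau(\jj))$ fill the loop attached to $w\mathbf{g}$. So \eqref{average} applies, and $\mathbb{E}[E]\leq3\eta J^2$.

Altogether we have used at most $4J^2$ triangles, and the expected infimum of the energy is at most $12\eta J^2$. This gives (ii). The constant $C_0$ depends only on $M$ and $C_3$, so it is absolute.
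\end{proof}

\section{Marked Points}\label{secreduction}

It remains to prove Proposition \ref{reduction}. Fix $v_0\in S_0$ and let $\KK=\prod_v\KK_v$. Define $H:\G(\A)\to X_*(\mathbf{A})\otimes\mathbb{R}$ by
$$\chi(H(p\kappa))=\log|\chi(p)|$$
for $p\in\mathbf{P}(\A)$, $\kappa\in\KK$ and $K$-characters $\chi$ of $\mathbf{P}$. Here $|\cdot|$ is the idele norm. Then
$$\beta_{\Q_i}(g)=\beta_{\Q_i}(1)-\chi_i(H(g)),\qquad\beta_{\Q_i}(1)=O(\rho).$$
For $I\subseteq\{1,\dots,n\}$, let $\mathbf{P}_I=\bigcap_{i\notin I}\Q_i$. For $g\in\G(\A)$, put $|g|=\sum_{\text{all }v}d_v(o_v,g_vo_v)$.

\begin{lemma}\label{siegel}
Let $g\in\G(\A)$.
\begin{enumerate}[(i)]
\item For every $I$ there is a $\gamma\in\mathbf{P}_I(K)$ with $\alpha_i(H(\gamma g))\geq-O(\rho)$ for all $i\in I$.
\item If $|\chi_i(H(g))|\leq R$ for all $i$, then $g=\gamma h$, where $\gamma\in\G(K)$, $|h|=O(R+\rho)$, and $h_v\in\G(\OO_v)$ for all finite $v\neq v_0$.
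\end{enumerate}
\end{lemma}

\begin{proof}[Proof in the general case]
We use two facts from reduction theory (\cite{Godement}, \cite{Harder}; see \cite[I.2.1]{MW}). The first is statement (i), with a constant depending only on $\G$ and $\KK$. The second is that a subset of $\mathbf{P}(\A)$ on which $H$ is bounded is relatively compact modulo $\mathbf{P}(K)$.

For (ii), write $g=p\kappa$, and choose $a\in\mathbf{A}(K_{v_0})$ with $H(a)$ within a fixed distance of $H(g)$. Then $|a|=O(R+\rho)$. By the second fact, $g\in\G(K)\,\Omega\,a\,\KK$ for a fixed compact set $\Omega$. Let $\mathcal{W}$ be the set of $h\in\G(\A)$ with $h_v\in\G(\OO_v)$ for finite $v\neq v_0$, and $h_v\in B_v$ for archimedean $v\neq v_0$. Since $\G$ is simply connected and $K_{v_0}$-isotropic, $\G(K)\G(K_{v_0})$ is dense in $\G(\A)$ by strong approximation (\cite[Theorem 7.12]{PR}, \cite{Prasad}). So $\Omega\KK\subseteq\mathcal{F}\mathcal{W}$ for a fixed finite set $\mathcal{F}\subseteq\G(K)$. Membership in $\mathcal{W}$ ignores the place $v_0$. Hence $g=\gamma h$ with $\gamma\in\G(K)$ and $h\in\mathcal{W}\cap\mathcal{F}^{-1}\Omega a\KK$, and $|h|=O(R+\rho)$.
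\end{proof}

In the split case we replace compactness by the geometry of numbers. Let $\mathbb{O}=\{x\in\A : |x_v|_v\leq1\text{ for all }v\}$.

\begin{lemma}\label{minkowski}
In the split case there is a $\Delta\geq1$ with $\log\Delta=O(\rho)$ such that
\begin{enumerate}[(i)]
\item if $j\in\{1,2\}$, $g\in\mathbf{GL}_j(\A)$ and $|\det g|\geq\Delta$, then $g\mathbb{O}^j$ contains a nonzero element of $K^j$, and
\item if $b$ is an idele with $|b|\geq\Delta$, then $\A=K+b\mathbb{O}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For function fields both parts follow from the Riemann-Roch theorem. Let $K$ be a number field of degree $N$, and recall that $N=O(\rho)$. Then (i) is Minkowski's convex body theorem.

For (ii), the finite part of $b$ defines a fractional ideal $\mathfrak{b}$. We must show that the lattice $\mathcal{L}=b_\infty^{-1}\mathfrak{b}$ in $K\otimes\mathbb{R}$ meets every translate of the product of the unit balls. Let $\mathcal{L}^*$ be its dual for the trace form, and put $\omega(y)=\prod_{v\mid\infty}\max(1,|y_v|_v)$. Every nonzero $y\in\mathcal{L}^*$ satisfies $\omega(y)\geq\prod|y_v|_v\geq|b|/D_K$, and we may assume $|b|/D_K>1$. Thus distinct points of $\mathcal{L}^*$ differ by more than $1$ in some coordinate. Comparison with an integral gives $\sum_{y\in\mathcal{L}^*}\omega(y)^{-2}\leq e^{O(N)}$.

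Let $f$ be a product of fixed smooth functions of integral $1$, supported in the unit balls of $\mathbb{R}$ and $\mathbb{C}$. Then $|\hat f|\leq e^{O(N)}\omega^{-3}$, so
$$\sum_{0\neq y\in\mathcal{L}^*}|\hat f(y)|\leq e^{O(N)}D_K/|b|<1=\hat f(0)$$
for a suitable $\Delta$. By Poisson summation, the sum of any translate of $f$ over $\mathcal{L}$ is nonzero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{siegel} in the split case]
(i) This is Godement's argument \cite{Godement}, with constants. Let $\varpi_1,\dots,\varpi_n$ be the fundamental weights. The numbers $\beta_\Q(g)$ are bounded below independently of $\Q$, by the product formula. So $\sum_j\varpi_j(H(\gamma g))$ is bounded above for $\gamma\in\mathbf{P}_I(K)$. Translating $g$, we may assume that its value at $\gamma=1$ is within $1$ of the supremum.

Fix $i\in I$, and let $\mathbf{L}$ be the standard Levi subgroup with roots $\pm\alpha_i$. Its derived group is $\SL_2$, and it has a representation $\iota$ of dimension two with weights $\varpi_i$ and $\varpi_i-\alpha_i$. Write $g=ul\kappa$, with $u$ in the unipotent radical of $\mathbf{L}\mathbf{P}$, $l\in\mathbf{L}(\A)$ and $\kappa\in\KK$. Multiplying $g$ on the left by $\gamma\in\SL_2(K)$ does not change $\varpi_j(H(g))$ for $j\neq i$. Using maximum norms,
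\begin{align*}
-\varpi_i(H(\gamma g))&=\sum_v\log\|\iota(l)^{-1}\gamma^{-1}e_1\|_v+O(\rho),\\
(2\varpi_i-\alpha_i)(H(g))&=\log|\det\iota(l)|.
\end{align*}
Apply Lemma \ref{minkowski}(i) to $z\,\iota(l)$, with $z\in K_{v_0}^\times$ chosen so that the determinant has norm between $\Delta$ and $q_S^2\Delta$. Since $\SL_2(K)$ is transitive on nonzero vectors, we obtain a $\gamma$ with
$$\varpi_i(H(\gamma g))\geq\varpi_i(H(g))-\tfrac12\alpha_i(H(g))-O(\rho).$$
The left side is at most $\varpi_i(H(g))+1$, so $\alpha_i(H(g))\geq-O(\rho)$.

(ii) Call an adele $y$ \emph{small} if $\sum_v\log^+|y_v|_v=O(R+\rho)$. In that case $|x_\alpha(y)|=O(R+\rho)$ for every root $\alpha$. Let $\mathbf{U}$ be the unipotent radical of $\mathbf{P}$, and write $g=u\prod_i\alpha_i^\vee(a_i)\,\kappa$ with $u\in\mathbf{U}(\A)$. Then $\log|a_i|=O(R)$.

Choose $z\in K_{v_0}^\times$ with $\Delta\leq|za_i^{-1}|\leq q_S\Delta$. By Lemma \ref{minkowski}(i), some $K^\times$-multiple of $a_i$ lies in $z\mathbb{O}$. So after multiplying $g$ on the left by an element of $\mathbf{A}(K)$, every $a_i$ is small. Then so is $a_i^{-1}$, because $\log|a_i|=O(R)$. Next apply Lemma \ref{minkowski}(ii), with $b\in K_{v_0}^\times$ and $\Delta\leq|b|\leq q_S\Delta$, to the root coordinates of $u$ in order of increasing height. After multiplying on the left by an element of $\mathbf{U}(K)$, all of them are small. Finally,
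\begin{equation}\label{torus}
\alpha^\vee(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a)\,x_\alpha(-1)x_{-\alpha}(1)x_\alpha(-1).
\end{equation}
So $g\in\G(K)\,x_1\cdots x_N\,\KK$, where $N=O(1)$ and each $x_j$ is a root element with a small parameter.

We show by descending induction on $j$ that $x_j\cdots x_N=\gamma_jh_j$, with $\gamma_j\in\G(K)$ and $h_j$ as in (ii). Start with $\gamma_{N+1}=h_{N+1}=1$. Given $\gamma=\gamma_{j+1}$, the triangle inequality gives $|\gamma|=O(R+\rho)$. Choose an idele $b$ with $\Delta\leq|b|\leq q_S\Delta$ such that
$$|b_v|_v=\|\Ad\gamma\|_v^{-1}\|\Ad\gamma^{-1}\|_v^{-1}=e^{-2d_v(o_v,\gamma o_v)}$$
for finite $v\neq v_0$, and $b_v=1$ for archimedean $v\neq v_0$. Then $b$ is small. By Lemma \ref{minkowski}(ii), $x_j=x_\alpha(y)x_\alpha(z)$ with $y\in K$ and $z\in b\mathbb{O}$. Put
$$\gamma_j=x_\alpha(y)\gamma,\qquad h_j=\gamma^{-1}x_\alpha(z)\gamma\,h_{j+1}.$$
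Then $|h_j|=O(R+\rho)$. At a finite place $v\neq v_0$ we have $\|\Ad x_\alpha(z)-1\|_v\leq|b_v|_v$. Hence $\|\Ad(\gamma^{-1}x_\alpha(z)\gamma)\|_v\leq1$, so this element lies in $\G(\OO_v)$. This completes the induction, and the case $j=1$ proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
(i) Let $g$ be $R$-marked by $\sigma$. Choose $g'\in\G(K)g$ that is $R$-marked by a standard simplex $\{\Q_i : i\notin I\}$. The group $\mathbf{P}_I(K)$ fixes this simplex. So by Lemma \ref{siegel}(i) we may assume that $\lambda=H(g')$ satisfies
$$-\alpha_i(\lambda)\leq R'\ \text{ and }\ \chi_i(\lambda)\leq R'\quad(i\in I),\qquad|\chi_i(\lambda)|\leq R'\quad(i\notin I),$$
where $R'=O(R+\rho)$.

When $R'=0$, the only solution of these inequalities is $\lambda=0$. Indeed, a solution has the form $\sum_{i\in I}c_i\alpha_i^\vee$ with $c_i\leq0$ and $\alpha_i(\lambda)\geq0$, so its inner product with itself is at most $0$. By homogeneity, every solution for general $R'$ has size $O(R')$. The constant depends only on the type, since each type gives finitely many such systems of inequalities.

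Lemma \ref{siegel}(ii) now gives $g=\gamma h$ with $\gamma\in\G(K)$ and $|h|=O(R+\rho)$. For $v\notin S$ we have $g_v=1$, so $\gamma=h_v^{-1}\in\G(\OO_v)$. Thus $\gamma\in\Gamma$ and $d(go,\gamma o)\leq|h|$.

(ii) Over a local ring, every element of $\G$ is a product of $O(1)$ root elements. To see this, lift a Bruhat decomposition from the residue field, note that the remainder lies in the open cell $\mathbf{U}^-\mathbf{A}\mathbf{U}$, and use \eqref{torus}. Inserting trivial factors, the same holds over $\OO_S/\mathfrak{n}$, which is a finite product of local rings.

Apply Lemma \ref{minkowski}(ii) to an idele $b$ with $\Delta\leq|b|\leq q_S\Delta$ that generates $\mathfrak{n}$ outside $S$ and equals $1$ on $S-\{v_0\}$. It shows that every class modulo $\mathfrak{n}$ has a representative $y\in\OO_S$ with $\sum_v\log^+|y|_v=O(\rho+\log|\OO_S/\mathfrak{n}|)$. So every $\gamma\in\Gamma$ is congruent modulo $\mathfrak{n}$ to some $\gamma'\in\Gamma$ with $|\gamma'|=O(\rho+\log|\OO_S/\mathfrak{n}|)$. The element $\gamma\gamma'^{-1}$ lies in the principal congruence subgroup, and $d(\gamma o,\gamma\gamma'^{-1}o)=|\gamma'|$.
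\end{proof}

\end{document}
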